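\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ConMax}{\textsc{ConMax}}
\newcommand{\ConSum}{\textsc{ConSum}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
#1\\[1mm]\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & #2\\ \emph{Task:} & #3\end{tabular}\end{minipage}}\end{center}}

\title{Approximation Thresholds for Connecting Points by Movement}
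\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to move $n$ points in the plane as little as possible so that their unit disk graph becomes connected. Movement is measured either by the longest move (\ConMax) or by the sum of the moves (\ConSum). To our knowledge, the best approximation ratio known for either objective was $\Oh(n)$. We show that the two behave very differently. \ConMax{} has a constant-factor approximation, in the plane and in every fixed dimension. \ConSum{} is NP-hard to approximate within $n^{1-\varepsilon}$ for every $\varepsilon>0$, so its known ratio is essentially optimal. In particular, \ConSum{} is NP-hard, as conjectured by Hanaka, Honorato-Droguett, Ono, Wolf, and Wolff. We also answer their question on fixed-parameter tractability: \ConSum{} is W[1]-hard parameterized by the number of moved points.
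\end{abstract}

\section{Introduction}\label{sec:intro}

Restoring connectivity is a basic task for a group of mobile agents. Robots or sensors with a limited radio range have to form a connected network before they can cooperate, and moving them is expensive. If they move in parallel, the time needed is governed by the longest move. The energy spent is governed by the sum of all moves.

This leads to the following model. For a family $P=(p_v)_{v\in V}$ of points, let $G(P)$ be the graph on $V$ in which $u$ and $v$ are adjacent if $\|p_u-p_v\|\le 1$. In the plane, this is the intersection graph of the closed disks of diameter one centered at the points. Points are allowed to coincide.

\defproblem{\ConMax{} and \ConSum}
{A family $P=(p_v)_{v\in V}$ of $n$ points in the plane.}
{Find a family $Q=(q_v)_{v\in V}$ such that $G(Q)$ is connected, minimizing $\max_v\|p_v-q_v\|$ (\ConMax) or $\sum_v\|p_v-q_v\|$ (\ConSum).}

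These problems belong to the movement framework of Demaine et al.~\cite{DemaineHMSOZ09}, whose parameterized side was developed in~\cite{DemaineHM14}. For pebbles moving along the edges of a graph, Berman, Demaine, and Zadimoghaddam~\cite{BermanDZ11} approximate the longest move within a constant factor. In the plane, their algorithm yields moves of length $\Oh(\OPT+1)$. This gives no bound on the ratio, because the Euclidean optimum can be arbitrarily small. Small optima are also delicate. If $n$ points lie on a line with spacing $1+\gamma$, then some point has to move by about $\gamma n/2$. If they form a right-angled zigzag with the same spacing, then moves of length $\Oh(\gamma)$ suffice.

Anari, Fazli, Ghodsi, and Safari~\cite{AnariFGS16} studied the Euclidean problems. They gave $\Oh(n)$-approximations for both objectives and ruled out an approximation scheme for \ConMax. We know of no better ratio that is independent of the value of the optimum. Recently, Hanaka et al.~\cite{HanakaHOWW26} proved that \ConSum{} is NP-hard when the disks have two different weights. They conjectured that the unweighted problem is NP-hard too, and asked whether it is fixed-parameter tractable (FPT) parameterized by the number of moved disks.

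Our approach is related to the work of Fomin, Golovach, Inamdar, Saurabh, and Zehavi~\cite{FominGISZ23} on the opposite task of pushing disks apart. Their key idea is to control the \emph{propagation} of forced moves. One move can force another, but with a budget of $k$ moves the cascade stays within a bounded region, and what remains is a system of quadratic inequalities. In their lower bounds, a few movable disks are held in place by long rows of disks that are too expensive to disturb. Our lower bound for \ConSum{} uses similar rows. In our setting every point may move, so a cascade can be arbitrarily long. We therefore bound its strength instead of its reach.

\subsection{Our Results}

Our main result determines the approximability of \ConMax{} up to a constant factor.

\begin{restatable}{theorem}{thmmax}\label{thm:max}
There is an absolute constant $C$ such that, for every fixed $D$, \ConMax{} in $\mathbb{R}^D$ admits a deterministic polynomial-time $C$-approximation.
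\end{restatable}

The constant is very large, and we have not tried to optimize it. The proof shows that a pull loses a fixed fraction of its strength at every bend, so it can build up only along nearly straight chains. The harmful chains can then be avoided all at once by matroid intersection.

For the sum objective, no comparable algorithm is possible.

\begin{restatable}{theorem}{thmsum}\label{thm:sum}
For every $\varepsilon>0$, it is NP-hard to approximate \ConSum{} in the plane within a factor of $n^{1-\varepsilon}$.
\end{restatable}

This proves the conjecture of~\cite{HanakaHOWW26} and shows that the exponent in the $\Oh(n)$-approximation of~\cite{AnariFGS16} is optimal. Finally, we state the parameterized question of~\cite{HanakaHOWW26} as the following decision problem.

\defproblem{$k$-\ConSum}
{A family $P$ of points in the plane, an integer $k$, and a rational $W$.}
{Decide whether $G(P)$ can be made connected by moving at most $k$ points by a total distance of at most $W$.}

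\begin{restatable}{theorem}{thmw}\label{thm:w}
$k$-\ConSum{} is W[1]-hard parameterized by $k$, even if $G(P)$ has only $k+2$ connected components.
\end{restatable}

\paragraph{Organization.} Section~\ref{sec:prelim} collects notation and the results that we cite. Sections~\ref{sec:max}, \ref{sec:sum}, and~\ref{sec:w} prove Theorems~\ref{thm:max}, \ref{thm:sum}, and~\ref{thm:w}, respectively. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Points and Moves.} Coordinates are rational and encoded in binary, and $\|\cdot\|$ is the Euclidean norm. A \emph{solution} is a family $Q$ for which $G(Q)$ is connected, and $\|p_v-q_v\|$ is the \emph{move} of $v$. Angles between vectors are measured in radians; they satisfy the triangle inequality. For parameterized complexity we follow~\cite{CyganFKLMPPS15}.

\paragraph{Movement in Graphs.} Suppose that pebbles are placed on the vertices of a connected unweighted graph, possibly several on one vertex. We wish to move them along edges so that the occupied vertices induce a connected subgraph.

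\begin{proposition}[\cite{BermanDZ11}]\label{prop:bdz}
There is a polynomial-time algorithm that does so while approximating the largest number of steps made by a pebble within an absolute constant factor $c_0$.
\end{proposition}

\paragraph{Spanning Trees.} The next statement is matroid intersection for a graphic matroid and a partition matroid.

\begin{proposition}[\cite{Edmonds79}]\label{prop:matroid}
Given a multigraph and pairwise disjoint nonempty sets of its edges, one can find in polynomial time a spanning tree that omits at least one edge of each set, if such a tree exists.
\end{proposition}

\paragraph{Planar Formulas and Drawings.} A CNF formula is \emph{planar} if its variable--clause incidence graph is planar. Satisfiability of planar formulas with clauses of size at most three is NP-complete~\cite{Lichtenstein82}. We may assume that every variable occurs exactly once positively and exactly twice negatively, by the following standard transformation. First eliminate the variables that occur only once. Then replace each variable by one copy per occurrence, and tie the copies together by a cycle of implications that follows the embedding. Finally, negate copies where necessary.

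\begin{proposition}[\cite{Tamassia87}]\label{prop:draw}
Given a plane graph of maximum degree four, one can compute in polynomial time a crossing-free drawing with the same embedding on an integer grid of polynomial size, in which vertices are grid points and edges follow grid lines.
\end{proposition}

\section{Approximation Algorithm for \ConMax}\label{sec:max}

In this section, $\OPT$ is the optimum of \ConMax. We guess a number $\delta$ within a constant factor of $\OPT$. If $\delta$ is at least a small constant, then Proposition~\ref{prop:bdz} applies on a fine grid. The real work is the case of tiny $\delta$.

In that case, only pairs at distance close to one are in doubt, and we have to decide which of them become edges. Closing a gap pulls on a neighboring edge, which pulls on the next one, and so on. Lemma~\ref{lem:propagation} shows that it is enough to handle each nearly straight path on its own. Lemmas~\ref{lem:connector} and~\ref{lem:straight} then select the edges so that all such paths can be handled.

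We begin by discretizing. Let $\Lambda_\delta=\frac{\delta}{8nD}\mathbb{Z}^D$. Every point of $\mathbb{R}^D$ is within distance $\delta/(16n)$ of $\Lambda_\delta$.

\begin{lemma}\label{lem:grid}
If $0<2\,\OPT\le\delta\le n$, then there is a solution $Q^*$ with all points in $\Lambda_\delta$ and all moves at most $\delta$.
\end{lemma}

\begin{proof}
An optimal solution has diameter less than $n$. Scale it by $1-\delta/(4n)$ about one of its points. Each point moves by at most $\delta/4$, and adjacent points are now at distance at most $1-\delta/(4n)$. Rounding to $\Lambda_\delta$ increases distances by at most $\delta/(8n)$, so all adjacencies survive. The moves are at most $\delta/2+\delta/4+\delta/16<\delta$.
\end{proof}

Until the proof of Theorem~\ref{thm:max}, we assume that $\delta\le 10^{-9}$ and that $Q^*$ as in Lemma~\ref{lem:grid} exists. Let $\theta=\arccos(0.999)$, and note that $\theta<1/20$.

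\begin{definition}
A \emph{cluster} is a connected component of the graph on $V$ that joins the pairs at distance at most $0.9$. A \emph{link} is a pair $uv$ from different clusters with $\|p_u-p_v\|\le 1+2\delta$. A \emph{connector} is a set of links that forms a spanning tree when every cluster is contracted to a vertex.
\end{definition}

A connector is a forest on $V$. Moves of length at most $1/20$ keep every cluster connected. So if such moves bring all links of some connector to length at most one, they form a solution. Conversely, every edge of $G(Q^*)$ between different clusters is a link. Hence $G(Q^*)$ contains a connector, which we denote by $F^*$.

\begin{definition}
Two links $uv$ and $vw$ form a \emph{straight pair at $v$} if the angle between $p_v-p_u$ and $p_w-p_v$ is at most $2\theta$. A path is \emph{straight} if every two consecutive links on it form a straight pair. Two distinct links $uv$ and $uv'$ are \emph{twins} if the angle between $p_v-p_u$ and $p_{v'}-p_u$ is at most $4\theta$. A link without a twin is \emph{single}.
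\end{definition}

The length of a link lies in $(0.9,1.01]$. Therefore, if $x$ and $y$ are the difference vectors of two links and make an angle $\varphi$, then
\begin{equation}\label{eq:close}
\|x-y\|\le 0.11+1.01\varphi .
\end{equation}

\begin{observation}\label{obs:twins}
\emph{(i)} If $uv$ and $uv'$ are twins, then $\|p_v-p_{v'}\|\le 0.32$. Thus twins join the same two clusters, and no connector contains both.
\emph{(ii)} Two distinct links that both form a straight pair with $uv$ at $v$ are twins.
\end{observation}

Here (i) follows from~\eqref{eq:close}, and (ii) from the triangle inequality for angles. A \emph{tightening} of a path is a choice of new positions for its vertices such that consecutive ones are at distance at most one. The next lemma is our bound on propagation.

\begin{lemma}\label{lem:propagation}
Let $F$ be a connector. Suppose that for every straight path in $F$ we can compute in polynomial time a tightening with moves at most $21\delta$. Then we can compute in polynomial time a solution with moves at most $2\cdot 10^5\delta$.
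\end{lemma}

\begin{proof}
Root every tree of the forest $(V,F)$. From the top down, we partition $V$ into \emph{runs} and assign a \emph{heading} $h(v)$ to every vertex. A root is a run by itself and has heading $0$. Let $v$ have parent $u$. If $u$ is not a root and $p_v-p_u$ makes an angle of at most $\theta$ with $h(u)$, then $v$ joins the run of $u$, and $h(v)=h(u)$. Otherwise $v$ starts a new run, and $h(v)$ is the unit vector in the direction of $p_v-p_u$.

At most one child of $u$ joins its run, since two such children would give twins in $F$. So every run is a path. It is straight, because all its links are within angle $\theta$ of a common heading. Tighten each run separately, and let $z_v$ be the resulting displacement of $v$, so that $\|z_v\|\le 21\delta$. Put $\lambda=10^5\delta\le 10^{-4}$ and
\[
q_v=p_v+z_v-\lambda h(v).
\]
Each tightened run is translated as a whole, so its links have length at most one.

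Every other link of $F$ joins the first vertex $v$ of a run to its parent $u$. Write $p_v-p_u=\ell\,h(v)$. Then
\[
q_v-q_u=(\ell-\lambda)h(v)+\lambda h(u)+z_v-z_u .
\]
By construction, $\ip{h(u)}{h(v)}\le\cos\theta$ and $\|h(u)\|\le1$. Since $2(\ell-\lambda)\ge 1$,
\[
\|(\ell-\lambda)h(v)+\lambda h(u)\|^2
\le(\ell-\lambda)^2+2(\ell-\lambda)\lambda\cos\theta+\lambda^2
\le(\ell-\lambda+\lambda\cos\theta+\lambda^2)^2 .
\]
Moreover, $\lambda(1-\cos\theta-\lambda)\ge 9\cdot10^{-4}\lambda=90\delta$. It follows that
\[
\|q_v-q_u\|\le(1+2\delta)-90\delta+42\delta=1-46\delta .
\]
To obtain rational coordinates, replace the heading of each run by a rational vector within distance $10^{-4}$. This changes the last bound by at most $20\delta$. All moves are at most $2\cdot10^5\delta\le1/20$, so $Q$ is a solution.
\end{proof}

It remains to find a suitable connector. By Observation~\ref{obs:twins}(ii), a single link forms a straight pair with at most one single link at each of its ends. Following these pairs partitions the single links into maximal walks, open or closed, which we call \emph{lines}. A line may visit a vertex more than once.

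Call a walk $(v_0,\dots,v_m)$ \emph{shrinkable} if there are $x_0,\dots,x_m\in\Lambda_\delta$ such that
\[
\|x_i-p_{v_i}\|\le\delta\quad(0\le i\le m),\qquad \|x_i-x_{i-1}\|\le 1\quad(1\le i\le m).
\]
Each $x_i$ has $\Oh(nD)^D$ possible values, so this system can be solved in polynomial time by dynamic programming along the walk. A subwalk of a shrinkable walk is shrinkable. Every walk in $F^*$ is shrinkable, as witnessed by $Q^*$.

We cut each line into \emph{blocks}, starting at one end, or anywhere if the line is closed. We repeatedly cut off the shortest prefix that is not shrinkable, and call it a \emph{bad block}. If links remain when there is no such prefix, they form one last block, which is shrinkable. The last link of each block is its \emph{mark}. Thus blocks are pairwise link-disjoint, and every block without its mark is shrinkable.

\begin{lemma}\label{lem:connector}
We can compute in polynomial time a connector $F$ such that
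\begin{enumerate}
\item $F$ omits at least one link of every bad block, and
\item every link of $F$ that forms straight pairs in $F$ at both of its ends is single.
\end{enumerate}
\end{lemma}

\begin{proof}
The connector $F^*$ has the first property. Hence Proposition~\ref{prop:matroid}, applied to the multigraph of clusters and links, finds a connector $F$ with this property.

Suppose that $uv\in F$ violates the second property, and name its ends so that it has a twin $uv'$. Replace $uv$ by $uv'$. By Observation~\ref{obs:twins}(i), the result is a connector. Its single links are unchanged, so the first property is preserved. We claim that the number of straight pairs in $F$ decreases, which bounds the number of replacements polynomially.

Removing $uv$ destroys two straight pairs. By Observation~\ref{obs:twins}, the new link forms at most one straight pair at $u$. Suppose that it forms one at $v'$, with $v'w'\in F$. Let $vw\in F$ be the link that formed a straight pair with $uv$ at $v$. The angle between $p_w-p_v$ and $p_{w'}-p_{v'}$ is at most $2\theta+4\theta+2\theta<0.4$. By~\eqref{eq:close},
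\[
\|p_w-p_{w'}\|\le\|p_v-p_{v'}\|+0.11+1.01\cdot 0.4<0.9 .
\]
So $vw$ and $v'w'$ join the same two clusters. They are distinct links, since $v'\ne v$, and $v'$ lies in the cluster of $v$ while $w$ does not. This is impossible in a connector. Hence at most one straight pair is created.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $F$ be as in Lemma~\ref{lem:connector}. For every straight path in $F$, we can compute in polynomial time a tightening with moves at most $21\delta$.
\end{lemma}

\begin{proof}
Let $(v_0,\dots,v_m)$ be the path. All its links other than the first and the last are single, so they are consecutive on one line. There are at most two marks among them. Indeed, three marks would enclose two complete blocks, and one of these would be bad, because a line has at most one block that is not bad.

Delete the first link, the last link, and these marks. Each remaining subpath is a lone vertex or lies in a block without its mark, so it is shrinkable. Let $x_0,\dots,x_m$ be the positions obtained by shrinking these subpaths separately. A deleted link $v_{i-1}v_i$ satisfies $\|x_i-x_{i-1}\|\le1+4\delta$. For each such link, translate $v_i,\dots,v_m$ by $-4\delta(x_i-x_{i-1})$. This multiplies the length of that link by $1-4\delta$ and changes no other link. There are at most four translations, each by at most $5\delta$, so the moves are at most $21\delta$.
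\end{proof}

We now put the pieces together.

\thmmax*

\begin{proof}
Let $\beta$ be the length of the longest edge in a Euclidean minimum spanning tree of $P$. If $\beta\le1$, nothing needs to move. Otherwise,
\[
(\beta-1)/2\le\OPT\le n(\beta-1).
\]
For the lower bound, the longest edge defines a bipartition whose sides are at distance $\beta$. For the upper bound, scale $P$ by $1/\beta$ about one of its points; scaling gives an $\Oh(n)$-approximation, the ratio known from~\cite{AnariFGS16}. We try the $\Oh(\log n)$ integer powers of two $\delta$ in $[\beta-1,\,4n(\beta-1)]$ and return the best valid solution found. One of them satisfies $2\,\OPT\le\delta<4\,\OPT$. We describe the procedure for each range of $\delta$ and analyze it for this value.

If $\delta\le10^{-9}$, then Lemmas~\ref{lem:grid}--\ref{lem:straight} give a solution with moves $\Oh(\delta)$.

If $\delta>n$, move all points to one of the input points. The diameter of $P$ is at most $n+2\,\OPT\le2\delta$, which bounds the moves.

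Finally, let $10^{-9}<\delta\le n$. Since $\beta\le\delta+1$, the diameter of $P$ is $\Oh(n^2)$. Take a smallest axis-parallel box with corners in $\Lambda_\delta$ that contains all points within distance $\delta$ of $P$. Let $H$ be the graph on the points of $\Lambda_\delta$ in this box, with edges between the points at distance at most one. It has polynomial size. For each $v$, put a pebble on a vertex nearest to $p_v$, which is within distance $1/16$. This pebble can reach $q^*_v$ in at most $2\delta+2$ steps: divide the segment between them into pieces of length at most $1/2$ and round the division points to $\Lambda_\delta$. Thus Proposition~\ref{prop:bdz} returns a connected placement in which every pebble makes at most $c_0(2\delta+2)$ steps. This placement is a solution with moves at most $c_0(2\delta+2)+1/16=\Oh(\delta)$.

None of the constants in the bounds on the moves depends on $D$.
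\end{proof}

\section{Approximation Lower Bound for \ConSum}\label{sec:sum}

In this section we prove Theorem~\ref{thm:sum}. A straight row of points with spacing exactly one passes on a pull without loss, so under the sum objective it acts as an anchor. Such rows play the role of the long rows of padding disks in~\cite{FominGISZ23}. In the intended solution, only a few \emph{junctions} move. Each of them is surrounded by rows that are slightly out of its reach and has to choose among them.

\thmsum*

\begin{proof}
Let $\phi$ be a planar formula of size $m$, in the form described in Section~\ref{sec:prelim}. Let $L$ be a large even integer, fixed at the end of the proof, and put $K=L/2$ and $\gamma=1/(100L)$.

\medskip\noindent\textbf{The plane graph.} Embed the incidence graph of $\phi$ and subdivide each edge by a new vertex, called a \emph{switch}. At each variable, designate the corner that immediately precedes its positive edge in counterclockwise order. Inside each face, draw a tree of maximum degree three that is attached to every designated corner and to every side of a switch on this face. We call its edges \emph{backbone edges}, and subdivide them if necessary to keep the graph simple. Since the dual of a plane graph is connected, the backbone edges form a connected subgraph.

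Variables and switches are the \emph{junctions}. There are at most $4m$ of them, and each has degree four. At a switch, backbone edges alternate with the other edges. Draw the graph by Proposition~\ref{prop:draw} and scale the drawing by $10L$.

\medskip\noindent\textbf{Legs.} A \emph{leg} is a segment of length $L$ that starts at a junction. A switch has two legs, namely the initial parts of its two non-backbone edges. They point in opposite directions.

For a variable, choose local coordinates with the variable at the origin and its backbone edge pointing north. The positive edge then points west, and the negative edges point south and east. Consider the unit vectors
\[
\vs=(0,1),\quad \va=\left(-\tfrac{24}{25},\tfrac{7}{25}\right),\quad \vb=\left(\tfrac{24}{25},\tfrac{7}{25}\right),\quad \vc=\left(-\tfrac35,-\tfrac45\right),\quad \vd=\left(\tfrac35,-\tfrac45\right).
\]
The variable has four legs, in directions $\va,\vb,\vc,\vd$. We reroute the first $2L$ units of its three non-backbone edges as
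\[
0\to L\va\to(-2L,0),\qquad 0\to L\vc\to(0,-2L),\qquad 0\to L\vd\to(2L,0).
\]
The leg in direction $\vb$ is a dead end, called the \emph{tail}. The drawing remains crossing-free. Direct computation gives
\begin{gather}
\ip{\vs}{\va}=\ip{\vs}{\vb}=\ip{\vd}{\vc}=0.28,\qquad \ip{\va}{\vc}=\ip{\vd}{\vb}=0.352,\label{eq:products}\\
125\,\va+195\,\vb+112\,\vc=0,\qquad 195\,\va+125\,\vb+112\,\vd=0.\label{eq:stress}
\end{gather}
The inner products of all other pairs of distinct vectors among these five are negative.

\medskip\noindent\textbf{The points.} We put a point on each junction. On a leg that starts at $x$ in direction $e$, we put the points $x+(i+\gamma)e$ for $1\le i\le L-1$, and regard $x$ as its $0$th point. From each backbone segment that starts at a junction, we remove the first $0.9$ units. On every segment that is not a leg, we then put equally spaced points at most $1/2$ apart, including both ends.

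The points split into \emph{parts}. One part is the \emph{backbone}, which includes the junctions. The others are the connected pieces of the drawing that remain when the backbone is removed. These are the tails, an \emph{arm} between each switch and its variable, and a \emph{star} for each clause. Every part induces a connected subgraph of $G(P)$.

If $L$ exceeds an absolute constant, then the following hold.
\begin{enumerate}
\item[(A)] If two points of different parts are within distance $1.05$, then they are a junction and the first point of one of its legs.
\item[(B)] For $1\le i\le K$, the only other points within distance $1.05$ of the $i$th point of a leg are the $(i-1)$th and the $(i+1)$th.
\end{enumerate}
Indeed, disjoint segments of the drawing are $\Omega(L)$ apart, and different parts meet only at junctions. Within distance $0.8L$ of a junction, the drawing consists only of the segments that start there. Take points on two such segments, at least one of which is a leg, at distances $t\ge0.9$ and $t'\ge1$ from the junction. By~\eqref{eq:products}, their squared distance is at least $2tt'(1-0.352)\ge1.08^2$.

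\medskip\noindent\textbf{Yes-instances.} Fix a satisfying assignment. Displace each true variable by $4\gamma\vs$ and each false variable by $4\gamma\vd$. Displace each switch by $4\gamma$ along one of its legs: the leg of the star if its literal is true, and the leg of the arm otherwise. Nothing else moves, and the backbone stays connected.

If a junction is displaced by $u$, where $\|u\|=4\gamma$ and $\ip{u}{e}\ge0.28\cdot4\gamma$, then
\[
\|(1+\gamma)e-u\|^2\le(1+\gamma)^2-2.24\gamma+16\gamma^2\le1 .
\]
Thus it becomes adjacent to the first point of its leg in direction $e$. By~\eqref{eq:products}, a true variable is attached to its legs $\va,\vb$, and a false variable to its legs $\vb,\vc,\vd$. So every tail is attached to the backbone. An arm is attached at its variable if its literal is true, and at its switch otherwise. A star is attached at the switch of a true literal. We obtain a solution of total cost at most $16m\gamma$.

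\medskip\noindent\textbf{No-instances.} Consider a solution in which every move is at most $1/40$ and fewer than $K$ points move by $\gamma$ or more. We show that $\phi$ is satisfiable. Only pairs originally within distance $1.05$ can be adjacent in this solution. Call a leg \emph{engaged} if its points $0,1,\dots,K$ form a path in the solution.

Every part other than the backbone has an engaged leg. To see this, start at the $(K+1)$th point of one of its legs and follow a shortest path to the backbone. By (A), the path leaves the part through the first point of some leg. By (B), it ends with the points $K,K-1,\dots,0$ of that leg.

Take an engaged leg with direction $e$, and let $u_i$ be the displacement of its $i$th point. For $1\le i\le K$, the $i$th point ends up within distance $i$ of the junction. Projecting onto $e$ gives
\[
\ip{u_i}{e}\le\ip{u_0}{e}-\gamma .
\]
If $\ip{u_0}{e}\le0$, then $K$ points move by at least $\gamma$, which we excluded. So $\ip{u_0}{e}>0$ for every engaged leg. Consequently, no positive combination of the directions of engaged legs at one junction is zero.

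In particular, a switch has at most one engaged leg. At a variable, the tail $\vb$ is engaged. By~\eqref{eq:stress}, if $\va$ is engaged, then neither $\vc$ nor $\vd$ is. Set a variable to true exactly when its leg $\va$ is engaged. The star of any clause has an engaged leg at some switch. The other leg of that switch is not engaged, so the corresponding arm has an engaged leg at its variable. This means that the literal is true. Hence $\phi$ is satisfiable.

\medskip\noindent\textbf{The gap.} If $\phi$ is unsatisfiable, then every solution costs at least $\min\{1/40,K\gamma\}=K\gamma$. The ratio between the two cases is therefore at least $K/(16m)=L/(32m)$. The number of points satisfies $L\le n\le Lm^{c}$ for an absolute constant $c$. Choose $L$ polynomial in $m$ with $L^{\varepsilon}>32m^{c+1}$. Then the ratio is at least $n/(32m^{c+1})>n^{1-\varepsilon}$, and the reduction runs in polynomial time.
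\end{proof}

The same instances confirm that Theorem~\ref{thm:max} cannot be improved to an approximation scheme. If $\phi$ is unsatisfiable, some point moves by at least $\gamma$. If it is satisfiable, displace the junctions in the same directions as above but by $0.8\gamma$, and translate every leg by $0.8\gamma$ towards its junction. The same attachments result, because $(1+0.2\gamma)^2-0.448\gamma+0.64\gamma^2\le1$.

\section{Parameterization by the Number of Moved Points}\label{sec:w}

We reduce from the following problem, whose W[1]-hardness goes back to Downey and Fellows~\cite{DowneyF95}; see also~\cite{AbboudLW14}.

\defproblem{$k$-\textsc{Sum}}
{Nonempty sets $A_1,\dots,A_k$ of integers in $[-M,M]$, where $M\ge1$.}
{Decide whether there are $a_i\in A_i$ with $a_1+\dots+a_k=0$.}

For this version with $k$ sets, recall the usual reduction from \textsc{Multicolored Clique} on the vertices $1,\dots,\nu$. It uses one set per color, one set per pair of colors, and one base-$2\nu$ position per ordered pair of colors. A vertex $v$ of color $i$ contributes $v$ to all positions $(i,j)$. An edge $uv$ with colors $i,j$ contributes $-u$ to position $(i,j)$ and $-v$ to position $(j,i)$. The total is zero exactly when the chosen edges agree with the chosen vertices.

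We place the sets at the corners of a staircase whose steps are slightly too long. The cheapest repair moves one point of each corner inwards along the bisector. The choice of this point adds a number to the pull that is passed along the staircase.

\thmw*

\begin{proof}
Let $N$ be a sufficiently large constant multiple of $kM$, and put
\[
g=N^{-18},\qquad \eta=N^{-24},\qquad \tau=\eta M\le gN^{-5}.
\]
All constants hidden in $\Oh(\cdot)$ are absolute.

\medskip\noindent\textbf{The construction.} Let $e_0,\dots,e_k$ alternate between $(1,0)$ and $(0,1)$. Let $g_0=g_k=g$, and let $g_i=2g$ for $0<i<k$. Define corners by $o_0=0$ and $o_{i+1}=o_i+(1+g_i)e_i$. For $1\le i\le k$, write $[\alpha,\beta]_i$ for the point $o_i+\alpha e_i-\beta e_{i-1}$. These are orthonormal coordinates: $\alpha$ measures progress towards the next corner, and $\beta$ towards the previous one. The instance consists of the $k+2$ groups
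\[
C_0=\{o_0\},\qquad C_i=\{[t,-t]_i : t=(-1)^i\eta a,\ a\in A_i\}\quad(1\le i\le k),\qquad C_{k+1}=\{o_{k+1}\},
\]
which are the components of $G(P)$. Choose a rational $W$ of polynomial bit length with
\[
\sqrt2kg+15kg^2\le W\le\sqrt2kg+16kg^2 .
\]
Note that $W\le2kg$ and $\sum_i g_i=2kg$.

\medskip\noindent\textbf{Yes-instances.} Suppose that $\sum_i a_i=0$, and let $t_i=(-1)^i\eta a_i$. Set $\beta_1=g$, $\alpha_i=\beta_i+2t_i$, and $\beta_{i+1}=2g-\alpha_i$ for $i<k$. All these numbers are within $2k\tau$ of $g$. Since $\sum_i(-1)^it_i=0$, we get $\alpha_k=g$. For $1\le i\le k$, move $[t_i,-t_i]_i$ to $[\alpha_i+10g^2,\ \beta_i+10g^2]_i$.

Consider two consecutive members of the sequence formed by $o_0$, the $k$ moved points, and $o_{k+1}$. Along their step of the staircase they differ by at most $1-10g^2$, and across it by at most $4g$. Hence they are adjacent, and the graph is connected. The two coordinates of each displacement are equal and positive, so the total cost is
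\[
\sum_{i=1}^k\frac{\alpha_i+\beta_i+20g^2}{\sqrt2}=\sqrt2kg+10\sqrt2kg^2\le W .
\]

\medskip\noindent\textbf{No-instances.} Take a solution of cost at most $W$, with any number of moved points. We derive a solution of $k$-\textsc{Sum}. Non-consecutive groups are too far apart to become adjacent. So for each $0\le i\le k$, we can fix a point of $C_i$ and a point of $C_{i+1}$ that end up adjacent. Let their final positions be $y$ and $y'$, and define $\alpha_i=\ip{y-o_i}{e_i}$ and $\beta_{i+1}=\ip{o_{i+1}-y'}{e_i}$. Put $\beta_0=\alpha_{k+1}=0$. Projection onto $e_i$ shows that
\[
s_i:=\alpha_i+\beta_{i+1}-g_i\ge0 .
\]
Define the \emph{excess} $x_i$ as the total movement in $C_i$ minus $(\alpha_i+\beta_i)/\sqrt2$. Then
\begin{equation}\label{eq:budget}
\sum_{i=0}^{k+1}x_i+\frac1{\sqrt2}\sum_{i=0}^ks_i\le W-\sqrt2kg\le16kg^2 .
\end{equation}

We bound each excess from below. For the end groups, $x_0\ge|\alpha_0|/4$ and $x_{k+1}\ge|\beta_{k+1}|/4$. For $1\le i\le k$, put $\Delta_i=\alpha_i-\beta_i$, and call $C_i$ \emph{split} if its two fixed points are different. In that case they move by at least $|\alpha_i|-\tau$ and $|\beta_i|-\tau$, so
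\begin{equation}\label{eq:split}
x_i\ge(|\alpha_i|+|\beta_i|)/4-2\tau .
\end{equation}
Otherwise, one point moves from some $[t_i,-t_i]_i$ to $[\alpha_i,\beta_i]_i$. Its move $r\le2kg$ satisfies
$r^2=(\alpha_i+\beta_i)^2/2+(\Delta_i-2t_i)^2/2$. With $\rho=(\alpha_i+\beta_i)/\sqrt2$, we have $2r(r-\rho)\ge r^2-\rho^2$, and therefore
\begin{equation}\label{eq:whole}
x_i\ge(\Delta_i-2t_i)^2/(8kg).
\end{equation}
Next, let $b_i=\beta_i-g$ for $1\le i\le k$, and let $b_{k+1}=\beta_{k+1}$. The definition of $s_i$ gives
\begin{equation}\label{eq:rec}
b_1=s_0-\alpha_0,\qquad b_{i+1}=-b_i-\Delta_i+s_i\quad(1\le i\le k).
\end{equation}

We first show that no group is split. Every excess is at least $-2\tau$, and $g^2\le\tau$. So by~\eqref{eq:budget}, every $x_i$ and the sum $\sum_i s_i$ are at most $\Oh(k\tau)$. Hence $|\alpha_0|=\Oh(k\tau)$, and a split group has $|\alpha_i|+|\beta_i|=\Oh(k\tau)$ by~\eqref{eq:split}. Together with~\eqref{eq:whole}, this gives $|\Delta_i|=\Oh(k\sqrt{g\tau})$ for all $1\le i\le k$. By~\eqref{eq:rec},
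\[
|b_i|=\Oh(k^2\sqrt{g\tau})=\Oh(k^2N^{-5/2}g)<g/2 .
\]
Thus $\beta_i>g/2$ for $1\le i\le k$, whereas a split group would have $|\beta_i|=\Oh(k\tau)<g/2$.

Now all terms on the left of~\eqref{eq:budget} are nonnegative. Hence $|\alpha_0|$, $|\beta_{k+1}|$, and $\sum_i s_i$ are $\Oh(kg^2)$, and~\eqref{eq:whole} gives $|\Delta_i-2t_i|=\Oh(kg^{3/2})$. The alternating sum of the equations~\eqref{eq:rec} yields
\[
\Bigl|\sum_{i=1}^k(-1)^i\Delta_i\Bigr|\le|\alpha_0|+|\beta_{k+1}|+\sum_{i=0}^k s_i=\Oh(kg^2).
\]
Write $t_i=(-1)^i\eta a_i$ with $a_i\in A_i$. Then $2\eta\,|\sum_i a_i|=\Oh(k^2g^{3/2})=\Oh(k^2N^{-27})<\eta$. Since $\sum_i a_i$ is an integer, it is zero.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:concl}

We have shown that \ConMax{} can be approximated within a constant factor, whereas the threshold for \ConSum{} is $n^{1-o(1)}$. We have also shown that, unless $\mathrm{FPT}=\mathrm{W[1]}$, bounding the number of moved points does not make \ConSum{} fixed-parameter tractable. Both lower bounds hold in every dimension $D\ge2$, since projecting a solution onto the plane of the instance increases no distance.

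The best constant for \ConMax{} remains open, and so does a constant-factor approximation when the dimension is part of the input. The reduction in Theorem~\ref{thm:w} needs a very precise budget. It is therefore natural to ask whether $k$-\ConSum{} admits an FPT approximation scheme.

\end{document}
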